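\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\Et}{\widetilde{\mathbf E}}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Div}{\operatorname{div}}
\title{A Short Proof of the Representation of Functionals of It\^o Processes by Boundary Value Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Setting of the problem and basic assumptions}

Let $W=(w_1,\dots,w_{d_0})$ be a standard Wiener process on a complete probability space. For a fixed $d<d_0$ we split it into $w=(w_1,\dots,w_d)$ and $\tilde w=(w_{d+1},\dots,w_{d_0})$. We write $\F_t$ for the completed filtration generated by $w$, and \emph{progressive} means progressively measurable for this filtration. For $x\in\R^n$ and $0\le s\le t\le T$, let $y^{x,s}(t)$ be the strong solution, chosen continuous in $(x,t)$, of
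\begin{equation}\label{sde}
dy(t)=f(y(t),t,\omega)\,dt+\sum_{j=1}^{d_0}\beta_j(y(t),t,\omega)\,dw_j(t),\qquad y(s)=x .
\end{equation}
A domain $D\subset\R^n$ is also given. We assume the following throughout.
\begin{enumerate}
\item[(i)] The $\R^n$-valued functions $f,\beta_j$ are bounded, progressive for each $x$, and Lipschitz in $x$ uniformly in $(t,\omega)$.
\item[(ii)] $\sum_{j>d}\beta_j\beta_j^T\ge\delta I$ for a constant $\delta>0$.
\item[(iii)] Either $D=\R^n$, or $D$ is bounded and of class $C^1$.
\end{enumerate}

Put $\tau^{x,s}=T\wedge\inf\{t\ge s:y^{x,s}(t)\notin\overline D\}$. From now on we omit $\omega$. We are concerned with the functional
\begin{equation}\label{fun}
V(x,s)=\E\Big\{\int_s^{\tau^{x,s}}\varphi(y^{x,s}(t),t)\,dt\ \Big|\ \F_s\Big\},
\end{equation}
where $\varphi$ is a progressive random field, and with the following problem for a pair $v$, $\chi=(\chi_1,\dots,\chi_d)$:
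\begin{equation}\label{bvp}
\begin{gathered}
d_tv+\Big(Av+\sum_{j\le d}\beta_j\cdot\nabla\chi_j+\varphi\Big)dt=\sum_{j\le d}\chi_j\,dw_j(t),\\
v|_{t=T}=0,\qquad v|_{x\in\partial D}=0 .
\end{gathered}
\end{equation}
Here $Av=f\cdot\nabla v+\frac12\sum_{i,k}b_{ik}\partial_i\partial_kv$ and $b=\sum_{j\le d_0}\beta_j\beta_j^T$.

The main theorem of Dokuchaev's paper [1] (Theorem 5.1 there, with the estimates of Corollary 5.1) says that $V=v$. Its hypotheses include (i)--(iii). It also requires that the $\beta_j$ do not depend on $x$, that $n=1$ or $f$ does not depend on $x$, and that $\varphi$ is continuous in $x$ or, for $n=1$, nonrandom. Our aim is a short proof of this theorem. The proof needs only (i)--(iii) and square integrability of $\varphi$ (Theorem 4.1).

The proofs in [1] and in the later paper [2] apply the It\^o--Venttsel formula to $v(y(t),t)$, and their effort goes into making $v$ smooth enough for this. We never evaluate $v$ along a trajectory. In \S2 we obtain $v$ from the Hahn--Banach theorem. In \S3 we show that the conditional law of the killed process has a density $p$ in the same Sobolev class as $v$, by applying the ordinary It\^o formula to the difference of two copies of $y$. In \S4 the theorem follows from the product rule for $(p,v)$. No result of [1] or [2] is used, nor any existence or regularity theorem for partial differential equations.

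We now fix notation. Let $H^0=L_2(D)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $H^1$ be the closure of $C_0^\infty(D)$ in the norm $\|u\|_1=(\|u\|^2+\|\nabla u\|^2)^{1/2}$. Its dual is $H^{-1}$, and the pairing $\la\cdot,\cdot\ra$ extends $(\cdot,\cdot)$. For $k=0,\pm1$, $X^k$ is the Hilbert space of progressive $H^k$-valued processes that are square integrable in $(t,\omega)$. We put $C_0=C([0,T]\to L^2(\Omega,\F_T;H^0))$. The letter $c$ stands for various constants.

By (i), the formulas
\begin{gather*}
\la Av,u\ra=\la A^*u,v\ra=(f\cdot\nabla v,u)-\frac12\sum_{i,k}\big(\partial_kv,\partial_i(b_{ik}u)\big),\\
M_ju=-\Div(\beta_ju)
\end{gather*}
define operators $A,A^*:H^1\to H^{-1}$ and $M_j:H^1\to H^0$, bounded uniformly in $(t,\omega)$. The adjoint $M_j^*:H^0\to H^{-1}$ is $\beta_j\cdot\nabla$.

Let $\U_s$ be the class of processes $u\in X^1$, considered on $[s,T]$, such that
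\begin{equation}\label{class}
u(t)=u(s)+\int_s^t\dot u\,dr+\sum_{j\le d}\int_s^tu_j\,dw_j\quad\text{in }H^{-1}
\end{equation}
for a.e.\ $(t,\omega)$, with some $u(s)\in L^2(\Omega,\F_s;H^0)$, $\dot u\in X^{-1}$ and $u_j\in X^0$. Besides finite-dimensional stochastic calculus, we use two textbook facts.

\medskip\noindent
(A) \emph{Product rule} ([3], [4, Theorem 4.2.5]). For $u\in\U_s$, the right side of \eqref{class} is a continuous $H^0$-valued process with $\E\sup_t\|u(t)\|^2<\infty$. We identify $u$ with it; in particular, $\U_0\subset C_0$. For $u,v\in\U_s$ and $B\in\F_s$,
\begin{equation}\label{prod}
\E\one_B(u,v)\Big|_s^t=\E\one_B\int_s^t\Big[\la\dot u,v\ra+\la\dot v,u\ra+\sum_{j\le d}(u_j,v_j)\Big]dr .
\end{equation}
This is the polarized It\^o formula for $\|u\|^2$. The stochastic integrals in that formula are martingales by Davis's inequality.

\medskip\noindent
(B) ([5, Proposition 9.18].) Under (iii), a function in $W_2^1(\R^n)$ that vanishes a.e.\ outside $\overline D$ belongs to $H^1$.

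\medskip\noindent
DEFINITION. Let $\varphi\in X^{-1}$. A \emph{solution} of \eqref{bvp} consists of $v\in X^1\cap C_0$ and $\chi_j\in X^0$ such that, for every $t$, almost surely in $H^{-1}$,
\[
v(t)=\int_t^TF\,dr-\sum_{j\le d}\int_t^T\chi_j\,dw_j,\qquad F=Av+\sum_{j\le d}M_j^*\chi_j+\varphi .
\]
Equivalently, $v\in\U_0$, $\dot v=-F$, $v_j=\chi_j$ and $v(T)=0$.

\medskip
In [1] this problem appears as the system (2.1), (2.2), (2.5), with the auxiliary unknown $g=\varphi+\sum_j\beta_j\cdot\nabla\chi_j$. The function $v$ is denoted there by $L\varphi$ and is defined by continuous extension from a dense set of free terms. The identity above is preserved under this extension. Hence $L\varphi$ is the $v$ of our definition, which we show to be unique.

\section{Solvability of (1.3)}

THEOREM 2.1. \emph{For every $\varphi\in X^{-1}$, problem \eqref{bvp} has a solution with}
\begin{equation}\label{est}
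\|v\|_{X^1}+\|v\|_{C_0}+\sum_{j\le d}\|\chi_j\|_{X^0}\le c\|\varphi\|_{X^{-1}} .
\end{equation}
\emph{The constant depends only on $n,d_0,T,\delta$, the bounds of $f$ and $\beta_j$, and the Lipschitz constants of the $\beta_j$.}

\medskip
This statement is known; see [1, Theorem 4.1], [6], [7]. We prove it to keep the argument complete. The method is the duality method of Lions [8], which is related to the transposition method for backward stochastic equations [9].

\medskip
\emph{Proof of Theorem 2.1.} For $u\in H^1$, up to terms bounded by $c\|u\|\,\|u\|_1$, the quantity $2\la A^*u,u\ra$ equals $-\sum_{j\le d_0}\|\beta_j\cdot\nabla u\|^2$, and $\|M_ju\|^2$ equals $\|\beta_j\cdot\nabla u\|^2$. So (ii) gives
\begin{equation}\label{coer}
2\la A^*u,u\ra+\sum_{j\le d}\|M_ju\|^2\le-\frac\delta2\|u\|_1^2+c\|u\|^2 .
\end{equation}
For $u\in\U_0$ the value $u(0)$ is nonrandom. Put
\[
\Pi u=\big(u(0),\ \dot u-A^*u,\ (u_j-M_ju)_{j\le d}\big)\in Y=H^0\times X^{-1}\times(X^0)^d .
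\]
By \eqref{prod} with $v=u$, \eqref{coer} and Young's inequality,
\[
\E\|u(t)\|^2+\frac\delta4\,\E\int_0^t\|u\|_1^2\,dr\le c\|\Pi u\|_Y^2+c\,\E\int_0^t\|u\|^2dr .
\]
Gronwall's lemma gives $\|u\|_{X^1}\le c\|\Pi u\|_Y$. Therefore $\Pi u\mapsto\E\int_0^T\la\varphi,u\ra\,dt$ is a well-defined linear functional on a subspace of $Y$, of norm at most $c\|\varphi\|_{X^{-1}}$. By the Hahn--Banach theorem it is given by an element $(v_0,v,\chi)$ of $Y^*=H^0\times X^1\times(X^0)^d$ of the same norm. With $F$ as in the definition, this means that
\begin{equation}\label{weak}
(u(0),v_0)+\E\int_0^T\Big[\la\dot u,v\ra-\la F,u\ra+\sum_{j\le d}(u_j,\chi_j)\Big]dt=0\qquad(u\in\U_0).
\end{equation}

Put $\bar v(t)=v_0-\int_0^tF\,dr+\sum_{j\le d}\int_0^t\chi_j\,dw_j$. In \eqref{weak} take $u=\theta(t)e$, where $e\in H^1$ and $d\theta=a\,dt+\sum_{j\le d}\gamma_j\,dw_j$. Here $\theta(0)\in\R$ and the square integrable progressive processes $a,\gamma_j$ are arbitrary. Apply the scalar It\^o formula to $\theta\la\bar v,e\ra$ and subtract \eqref{weak}:
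\[
\E\,\theta(T)\la\bar v(T),e\ra=\E\int_0^Ta\,\la\bar v-v,e\ra\,dt .
\]
For $a=0$, the variable $\theta(T)$ ranges over all of $L^2(\Omega,\F_T)$ by the martingale representation theorem. So $\bar v(T)=0$. Since $a$ is arbitrary, it follows next that $\bar v=v$ a.e. Thus $v\in\U_0$ and $(v,\chi)$ is a solution. The bound for $(v_0,v,\chi)$ in $Y^*$, together with \eqref{prod} for $u=v$, gives \eqref{est}. \hfill$\square$

\section{On the distribution of the killed It\^o process}

Fix $s<T$ and a probability density $\rho\in L_2(D)$. Let $\xi$ have density $\rho$ and be independent of $W$, and write $y=y^{\xi,s}$, $\tau=\tau^{\xi,s}$. All objects under study are measurable functions of $(\xi,W)$. We may therefore work on a product space $\Omega_0\times\Theta$, where $\Omega_0$ carries $w$, and hence $f,\beta_j,\varphi$, while $\Theta$ carries $(\xi,\tilde w)$. Let $\Et$ denote integration over $\Theta$. The conditional law of the killed process, given $w$, is the random measure
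\[
\mu_t(\Gamma)=\Et\,\one_{\{t\le\tau,\ y(t)\in\Gamma\}},\qquad s\le t\le T .
\]
It is progressive and is carried by $\overline D$.

\medskip\noindent
THEOREM 3.1. \emph{For every $t\in[s,T]$, the measure $\mu_t$ almost surely has a density $p(t)$. The process $p$ belongs to $\U_s$, and}
\begin{equation}\label{fwd}
d_tp=A^*p\,dt+\sum_{j\le d}M_jp\,dw_j(t),\qquad p(s)=\rho .
\end{equation}

In [1, \S6] and [2] this equation is deduced from the representation theorem, under the hypotheses of that theorem. We go in the opposite direction. For $D=\R^n$ see [10, Theorem 5.3.1], and for a related filtering problem in a domain see [11].

The $L_2$ estimate by Gaussian smoothing used below is taken from Kurtz and Xiong [12], who work in the whole space; see also [13]. It was adapted to a half-line in [14] and [15] by means of the absorbing heat kernel. What we add is the treatment of the boundary. We keep the kernel of the whole space and discard the effect of killing by its sign. This bounds the gradient of $p$ in all of $\R^n$, across $\partial D$, and the boundary condition then follows from (B).

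\medskip
\emph{Proof of Theorem 3.1.}
\emph{Step 1: the kernel.} Let $G_\eps$ be the centered Gaussian density on $\R^n$ with covariance $\eps I$. Then
\begin{equation}\label{gauss}
|z|\,|\nabla G_\eps(z)|+|z|^2|\nabla^2G_\eps(z)|\le c\,G_{2\eps}(z),
\end{equation}
with $c$ independent of $\eps$, since scaling reduces this to $\eps=1$. If $\nu$ is a finite measure, or the divergence of a finite vector measure, let $\hat\nu$ be its Fourier transform and put
\[
N_\eps(\nu)=(2\pi)^{-n}\int_{\R^n}e^{-\eps|\lambda|^2/2}|\hat\nu(\lambda)|^2\,d\lambda .
\]
As $\eps\downarrow0$, this increases to $\|\nu\|^2_{L_2(\R^n)}$, understood as $+\infty$ if $\nu\notin L_2(\R^n)$. Writing $G_\eps$ as a Fourier integral, we get, for a finite measure $\mu$ and a bounded Borel vector field $a$,
\begin{equation}\label{four}
\begin{aligned}
\iint G_\eps(x-x')\,\mu(dx)\mu(dx')&=N_\eps(\mu),\\
\iint a(x)^T\nabla^2G_\eps(x-x')\,a(x')\,\mu(dx)\mu(dx')&=-N_\eps(\Div(a\mu)).
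\end{aligned}
\end{equation}

\emph{Step 2: two copies.} On $\Omega_0\times\Theta\times\Theta$, let $(y',\tau')$ be built from the same $w$ and from the second copy of $(\xi,\tilde w)$. Put $z=y-y'$ and $\sigma=\tau\wedge\tau'$. By Fubini's theorem, for every bounded measurable $h(x,x',\omega_0)$,
\begin{equation}\label{two}
\E\,\one_{\{t\le\sigma\}}h(y(t),y'(t))=\E\iint h(x,x')\,\mu_t(dx)\mu_t(dx') .
\end{equation}
Write $\beta_j$, $\beta_j'$ for the values of the coefficient at $y(t)$, $y'(t)$, and likewise $f$, $f'$. The drift of $z$ is $f-f'$. Its diffusion matrix is
\begin{multline*}
\sum_{j\le d}(\beta_j-\beta_j')(\beta_j-\beta_j')^T+\sum_{j>d}\big(\beta_j\beta_j^T+\beta_j'\beta_j'^T\big)\\
=\sum_{j\le d_0}(\beta_j-\beta_j')(\beta_j-\beta_j')^T+\sum_{j>d}\big(\beta_j\beta_j'^T+\beta_j'\beta_j^T\big).
\end{multline*}
By (i), the differences $f-f'$ and $\beta_j-\beta_j'$ are bounded by $c|z|$. So, by It\^o's formula and \eqref{gauss}, the drift of $G_\eps(z(t))$ is at most
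\[
c\,G_{2\eps}(z)+\sum_{j>d}\beta_j^T\,\nabla^2G_\eps(z)\,\beta_j' ,
\]
and its martingale part has bounded integrands. Since $G_\eps\ge0$, we have
\[
\one_{\{t\le\sigma\}}G_\eps(z(t))\le G_\eps(z(t\wedge\sigma)).
\]
Take expectations and use \eqref{two} and \eqref{four}:
\[
\E N_\eps(\mu_t)+\sum_{j>d}\E\int_s^tN_\eps(\Div(\beta_j\mu_r))\,dr\le N_\eps(\rho)+c\int_s^t\E N_{2\eps}(\mu_r)\,dr .
\]
All terms are finite, $N_\eps(\rho)\le\|\rho\|^2$, and $N_{2\eps}\le N_\eps$. By Gronwall's lemma the left side is at most $e^{cT}\|\rho\|^2$. Let $\eps\downarrow0$. By monotone convergence, $\mu_t$ a.s.\ has a density $p(t)$, and
\begin{equation}\label{energy}
\E\|p(t)\|^2_{L_2(\R^n)}+\sum_{j>d}\E\int_s^t\|\Div(\beta_jp(r))\|^2_{L_2(\R^n)}\,dr\le e^{cT}\|\rho\|^2 .
\end{equation}

\emph{Step 3: the gradient and the boundary condition.} For $j>d$, let $\alpha_{ij}$ be the $i$th component of $\big(\sum_{k>d}\beta_k\beta_k^T\big)^{-1}\beta_j$. By (i) and (ii), these functions are uniformly bounded and uniformly Lipschitz in $x$. The sum $\sum_{j>d}\alpha_{ij}\beta_j$ is the $i$th coordinate vector. Hence, as distributions on $\R^n$,
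\[
\partial_ip=\sum_{j>d}\Div(\alpha_{ij}\beta_jp)=\sum_{j>d}\big[\alpha_{ij}\Div(\beta_jp)+p\,\beta_j\cdot\nabla\alpha_{ij}\big].
\]
With \eqref{energy}, this gives $\E\int_s^T\|p\|^2_{W_2^1(\R^n)}dt<\infty$. As $p$ vanishes outside $\overline D$, (B) shows that $p(t)\in H^1$ for a.e.\ $(t,\omega)$. The processes $(p,e)$, $e\in C_0^\infty(D)$, are progressive and $H^1$ is separable, so $p\in X^1$ on $[s,T]$.

\emph{Step 4: the equation.} Let $e\in C_0^\infty(D)$. If $\tau<t$, then $y(\tau)\in\partial D$ and $e(y(\tau))=0$. Therefore $(p(t),e)=\Et\,e(y(t\wedge\tau))$. Expand $e(y(t\wedge\tau))$ by It\^o's formula and apply $\Et$. This operation annihilates the integrals in $dw_j$ for $j>d$ and commutes with those for $j\le d$. (Both facts are clear for step integrands and extend by the It\^o isometry.) We obtain
\[
(p(t),e)=(\rho,e)+\int_s^t(p,Ae)\,dr+\sum_{j\le d}\int_s^t(p,\beta_j\cdot\nabla e)\,dw_j .
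\]
Since $p\in X^1$, the integrands equal $\la A^*p,e\ra$ and $(M_jp,e)$, where $A^*p\in X^{-1}$ and $M_jp\in X^0$. Letting $e$ run through a countable set dense in $H^1$, we get \eqref{fwd} and $p\in\U_s$. \hfill$\square$

\section{Representation of the functional (1.2) as a solution of (1.3)}

THEOREM 4.1. \emph{Assume} (i)--(iii). \emph{Let $\varphi(x,t,\omega)$ be measurable for the product of the Borel and progressive $\sigma$-algebras, with $\E\int_0^T\!\int_D\varphi^2\,dx\,dt<\infty$. Then \eqref{bvp} has exactly one solution $(v,\chi)$. For every $s\in[0,T]$ and a.e.\ $x\in D$, the functional \eqref{fun} is well defined and}
\[
V(x,s)=v(x,s)\quad\text{a.s.}
\]
\emph{Thus $V$ belongs to $X^1\cap C_0$ and equals $v=L\varphi$ in both spaces.}

\medskip\noindent
COROLLARY 4.1. \emph{With the constant of Theorem 2.1,}
\[
\|V\|_{X^1}+\|V\|_{C_0}\le c\|\varphi\|_{X^{-1}}\le c\|\varphi\|_{X^0}.
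\]

These statements contain all three cases of [1, Theorem 5.1], as well as [1, Corollary 5.1]. The constant in that corollary involves a lower bound for the determinant of the matrix in (ii). Together with the bound of the $\beta_j$, this yields our $\delta$.

The condition $d<d_0$ of [1, Theorem 5.1] is needed for $D=\R^n$ too. Indeed, take $D=\R$, $d=d_0=1$, $f=0$, $\beta_1=1$ and $\varphi(x,t)=h(x-w(t))$, where $h$ is continuous, compactly supported and not in $W_2^1(\R)$. Then $V(x,s)=(T-s)h(x-w(s))$, which is not in $X^1$.

The closest later result is [2, Theorem 4.1]. It allows coefficients depending on $x$, and also terminal data and zero-order terms, which we do not consider. It assumes three derivatives of the diffusion coefficients and a strengthened coercivity condition, and its proof rests on a separate estimate for the second derivatives of $v$. Such estimates were later obtained under ordinary coercivity in [16]. Other representations, based on stochastic flows and smoother coefficients, are given in [17] for forward equations in a domain and in [18] for backward equations in $\R^n$. The pairing of a forward and a backward equation used below is classical; see [1, Lemma 6.1] and [6].

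\medskip
\emph{Proof of Theorem 4.1.} Let $(v,\chi)$ be any solution; one exists by Theorem 2.1. The case $s=T$ is trivial, so fix $s<T$ and $B\in\F_s$. Take $\rho$ and $p$ as in \S3, and apply \eqref{prod} to $p$ and $v$ on $[s,T]$. The integrand is
\[
\la A^*p,v\ra-\Big\la Av+\sum_{j\le d}M_j^*\chi_j+\varphi,\ p\Big\ra+\sum_{j\le d}(M_jp,\chi_j)=-(\varphi,p).
\]
Put $\Phi(x)=\int_s^{\tau^{x,s}}\varphi(y^{x,s}(t),t)\,dt$. Since $p(s)=\rho$ and $v(T)=0$,
\begin{equation}\label{dual}
\E\one_B(\rho,v(s))=\E\one_B\int_s^T(\varphi,p)\,dt=\int_D\rho(x)\,\E\one_B\Phi(x)\,dx .
\end{equation}
The second equality is the definition of $\mu_t$ combined with Fubini's theorem. All integrals converge absolutely, because the same computation for $|\varphi|$ gives $\E\int_s^T(|\varphi|,p)\,dt<\infty$.

We may take for $\rho$ the normalized indicator of any bounded Borel subset of $D$ of positive measure. Hence, for a.e.\ $x$, the variable $\Phi(x)$ is integrable and $\E\one_Bv(x,s)=\E\one_B\Phi(x)$. Up to null sets, $\F_s$ is generated by a countable algebra, so the exceptional set of $x$ can be chosen independent of $B$. This proves that $v(x,s)=\E\{\Phi(x)\mid\F_s\}=V(x,s)$ a.s.\ for a.e.\ $x$.

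In particular, $v$ is unique. The processes $\chi_j$ are then unique as well, because $v$ determines the martingale part of $(v(t),e)$ for every $e\in H^1$. Corollary 4.1 now follows from \eqref{est}. \hfill$\square$

\subsection*{References}
\begin{enumerate}
\item[{[1]}] N. G. DOKUCHAEV, Boundary value problems for functionals of Ito processes, Theory Probab. Appl., 36 (1992), pp. 459--476; arXiv:1209.1431.
\item[{[2]}] N. DOKUCHAEV, Representation of functionals of Ito processes and their first exit times, Stochastics, 83 (2011), pp. 45--66; arXiv:math/0606601.
\item[{[3]}] N. V. KRYLOV AND B. L. ROZOVSKII, Stochastic evolution equations, J. Sov. Math., 16 (1981), pp. 1233--1277.
\item[{[4]}] C. PR\'EV\^OT AND M. R\"OCKNER, A Concise Course on Stochastic Partial Differential Equations, Lecture Notes in Math. 1905, Springer, Berlin, 2007.
\item[{[5]}] H. BREZIS, Functional Analysis, Sobolev Spaces and Partial Differential Equations, Springer, New York, 2011.
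\item[{[6]}] X. Y. ZHOU, A duality analysis on stochastic partial differential equations, J. Funct. Anal., 103 (1992), pp. 275--293.
\item[{[7]}] K. DU AND Q. MENG, Notes on the Cauchy problem for backward stochastic partial differential equations, arXiv:0911.0077.
\item[{[8]}] J.-L. LIONS, \'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites, Springer, Berlin, 1961.
\item[{[9]}] Q. L\"U AND X. ZHANG, General Pontryagin-type stochastic maximum principle and backward stochastic evolution equations in infinite dimensions, arXiv:1204.3275.
\item[{[10]}] B. L. ROZOVSKII, Stochastic Evolution Systems, Kluwer, Dordrecht, 1990.
\item[{[11]}] N. V. KRYLOV AND T. WANG, Filtering partially observable diffusions up to the exit time from a domain, Stochastic Process. Appl., 121 (2011), pp. 1785--1815.
\item[{[12]}] T. G. KURTZ AND J. XIONG, Particle representations for a class of nonlinear SPDEs, Stochastic Process. Appl., 83 (1999), pp. 103--126.
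\item[{[13]}] A. DAVIE, F. GERM, AND I. GY\"ONGY, On partially observed jump diffusions II. The filtering density, arXiv:2205.14534.
\item[{[14]}] N. BUSH, B. M. HAMBLY, H. HAWORTH, L. JIN, AND C. REISINGER, Stochastic evolution equations in portfolio credit modelling, SIAM J. Financial Math., 2 (2011), pp. 627--664; arXiv:1103.4947.
\item[{[15]}] B. HAMBLY AND S. LEDGER, A stochastic McKean--Vlasov equation for absorbing diffusions on the half-line, Ann. Appl. Probab., 27 (2017), pp. 2698--2752; arXiv:1605.00669.
\item[{[16]}] K. DU AND S. TANG, Strong solution of backward stochastic partial differential equations in $C^2$ domains, Probab. Theory Related Fields, 154 (2012), pp. 255--285.
\item[{[17]}] M. GERENCS\'ER AND I. GY\"ONGY, A Feynman--Kac formula for stochastic Dirichlet problems, arXiv:1611.04177.
\item[{[18]}] J. XIONG, W. XU, Z. Q. XU, AND Y. YANG, Backward stochastic partial differential equations with unbounded random coefficients, arXiv:2610.09278.
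\end{enumerate}

\end{document}
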